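# A short proof of the convergence of the Monge–Ampère iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved that the normalized iteration $\det D^2\varphi_{i+1}=c_i\,h(\varphi_i)$, $\nabla\varphi_{i+1}(\mathbb R^n)=A$, converges smoothly on compact sets after translations. We prove this from two elementary inequalities and standard interior regularity. The proof also shows that two of Hunter's four hypotheses are unnecessary.

## 1. The theorem

Let $A\subset\mathbb R^n$ be a nonempty bounded open convex set with $\int_A y\,dy=0$, and let $\tau\in\mathbb R$. Let $h$ be a positive function on an interval containing $[\tau/|A|,\infty)$. Write $u^*(y)=\sup_x\,(x\cdot y-u(x))$. A *normalized Monge–Ampère iteration* is a sequence of convex functions $\varphi_0,\varphi_1,\dots$ on $\mathbb R^n$ such that

$$
\det D^2\varphi_{i+1}=\frac{|A|\,h(\varphi_i)}{\int h(\varphi_i)},\qquad
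\nabla\varphi_{i+1}(\mathbb R^n)=A,\qquad
\int_A\varphi_{i+1}^*=-\tau. \tag{1}
$$

Integrals with no stated domain are over $\mathbb R^n$. The fixed points of the iteration are the convex solutions of

$$
\det D^2\varphi=\frac{|A|\,h(\varphi)}{\int h(\varphi)},\qquad
\nabla\varphi(\mathbb R^n)=A,\qquad
\int_A\varphi^*=-\tau. \tag{2}
$$

*Smooth convergence* will mean convergence in every $C^{k,\alpha}$ norm on every compact set.

**Theorem.** *Suppose that $h$ is smooth, positive and nonincreasing, and that $\int^\infty t^nh(t)\,dt<\infty$. Let $(\varphi_i)$ satisfy (1), and for $i\ge1$ let $a_i$ be the minimum point of $\varphi_i$.*

*(a) Every subsequence of $\varphi_i(\cdot+a_i)$ has a further subsequence that converges smoothly to a smooth convex solution of (2).*

*(b) If (2) has at most one smooth convex solution up to translation, then the whole sequence $\varphi_i(\cdot+a_i)$ converges smoothly to such a solution.*

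### Previous results

Hunter [10] introduced (1) as a real analogue of Rubinstein's Ricci iteration [14]. Darvas and Rubinstein [6] proved that the Ricci iteration converges modulo automorphisms on Fano Kähler–Einstein manifolds. Their result covers $h(t)=e^{-t}$ when $A$ is the interior of the polytope of a smooth toric Fano manifold.

For general $A$ and $h$, the best result I know is Hunter's main theorem [10, Theorem 1.2], and I know of no proof other than his. It gives the conclusion of (b) under four hypotheses:

- **(B1)** $h$ is smooth, positive and decreasing, and $h(t)=O(t^{-(n+p+1)})$ at infinity for some $p>0$.
- **(B2)** Smooth solutions of (2) are unique up to translation.
- **(B3)** An auxiliary function $g(s,t)$ is differentiable, is decreasing in $t$, and satisfies $g(s,g(s,t))=t$.
- **(B4)** Along the iteration, $g\big(\int\varphi_{i+1}\,d\mu_{i+1},\mathcal G(\mu_{i+1})\big)\le\mathcal F(\varphi_i)$.

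Here $d\mu_i=|A|^{-1}\det D^2\varphi_i\,dx$, $H(t)=\int_t^\infty h$, $\mathcal F(f)=H^{-1}\big(\int H(f)\big)$, and $\mathcal G(\mu)=\inf_f g\big(\int f\,d\mu,\mathcal F(f)\big)$, the infimum being over a class of functions of at most linear growth. Hunter verifies (B4) separately for exponential and for power functions $h$.

### What is new

Since (B1) implies $\int^\infty t^nh<\infty$, part (b) contains Hunter's theorem in full, **without (B3) and (B4)**. Part (a) does not need (B2) either.

The main contribution is the shorter proof. Hunter's uses more than twenty lemmas. Ours rests on two observations about $J(u)=\int H(u)$.

1. Because $H$ is convex, $J$ increases along the iteration, strictly except at a fixed point. This removes the dual functional $\mathcal G$, its semicontinuity under Wasserstein convergence, and the Euler–Lagrange argument.
2. The same inequality holds at the *midpoint* $(\varphi_i+\varphi_{i+1})/2$. This bounds the height $\min\varphi_i$ and the drift $|a_{i+1}-a_i|$ together, replacing the separate arguments of [10, §3.3 and §3.5].

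Some ingredients are known, and are reproved here. The functional $J$ is a monotone function of Hunter's $\mathcal F$. Inequality (4) below is the easy half of Kantorovich duality, which Hunter uses to verify (B4) in his examples [10, Lemma 4.2]. Lemma 1 is a variant of coercivity estimates in [5] and [13, §2]. The general scheme of monotonicity, compactness and an equality case is classical; see [1, 11] for its use with related iterations.

### The regularity we quote

Besides the linear interior Schauder estimates [9, Chapter 6], we use only Caffarelli's interior estimate. Both are also used in [10]. Write $B_\rho$ for the ball of radius $\rho$ about $0$.

**Caffarelli's estimate** ([3, 4]; see also [7, 8, 12]). *Let $\rho>0$ and $0<\alpha<1$, and let $\Omega$ be open and convex with $B_{\rho+1}\subset\Omega\subset B_L$. Let $w\in C(\overline\Omega)$ be a convex Alexandrov solution of $\det D^2w=f$ with $w=0$ on $\partial\Omega$. If $f\ge1/L$ and $\|f\|_{C^{0,\alpha}(\Omega)}\le L$, then $\|w\|_{C^{2,\alpha}(B_\rho)}\le C(n,\alpha,\rho,L)$.*

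We read (1) classically, so $\varphi_i\in C^2$ for $i\ge1$. This loses nothing. If (1) holds only in the Alexandrov sense, then $\varphi_{i+1}$ has bounded sublevel sets because $0\in A$, and $h(\varphi_i)$ is positive and locally Lipschitz. The estimate, applied on large sublevel sets, then gives $\varphi_{i+1}\in C^2$.

## 2. Two inequalities

Replacing $\varphi_i$ by $\varphi_i-\tau/|A|$ and $h$ by $h(\cdot+\tau/|A|)$, we may assume that $\tau=0$. Put

$$
\mathcal K=\Big\{u\in C^2(\mathbb R^n):\ D^2u>0,\ \ \nabla u(\mathbb R^n)=A,\ \ \int_Au^*=0\Big\}.
$$

Then $\varphi_i\in\mathcal K$ for $i\ge1$. For $u\in\mathcal K$, the map $\nabla u:\mathbb R^n\to A$ is a diffeomorphism. In particular, $u$ has a unique minimum point and is $R$-Lipschitz, where $R=\sup_A|y|$. Translating $u$ adds a linear function to $u^*$, so the barycenter condition makes $\mathcal K$ translation invariant. Since $A$ is a neighborhood of $0$,

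$$
r:=\min_{|e|=1}\frac1{|A|}\int_A(e\cdot y)_+\,dy>0 .
$$

**Lemma 1.** *If $u\in\mathcal K$ has minimum point $a$, then $u(x)\ge r|x-a|$ for all $x$.*

*Proof.* We may take $a=0$. Since $u(0)\le u(x)$,

$$
u^*(y)\ge\max\{x\cdot y-u(x),\,-u(0)\}\ge(x\cdot y)_+-u(x).
$$

Averaging over $y\in A$ gives $0\ge r|x|-u(x)$. ∎

For $t\ge0$ and for functions $u\ge0$, define

$$
H(t)=\int_t^\infty h(s)\,ds,\qquad J(u)=\int H(u(x))\,dx .
$$

The function $H$ is positive and decreases to $0$. It is convex, because $H'=-h$ is nondecreasing. By Fubini's theorem, $n\int_0^\infty t^{n-1}H=\int_0^\infty t^nh<\infty$. Hence, for every $\varepsilon>0$,

$$
H(\varepsilon|x|)\quad\text{and}\quad(1+|x|)\,h(\varepsilon|x|)\quad\text{are integrable on }\mathbb R^n. \tag{3}
$$

By Lemma 1, $J$ is therefore finite on $\mathcal K$.

**Lemma 2.** *Let $u,v\in\mathcal K$ satisfy $\det D^2v=c\,h(u)$ for a constant $c>0$, and let $0<t\le1$. Then*

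$$
J\big((1-t)u+tv\big)\ge J(u),
$$

*with equality only if $u=v$.*

*Proof.* By the definition of the Legendre transform,

$$
u(x)+u^*(\nabla v(x))\ \ge\ x\cdot\nabla v(x)\ =\ v(x)+v^*(\nabla v(x)),
$$

with equality only where $\nabla u(x)=\nabla v(x)$. Multiply by $c\,h(u)=\det D^2v$, integrate, and substitute $y=\nabla v(x)$:

$$
c\int(u-v)\,h(u)\ \ge\ \int_A(v^*-u^*)=0. \tag{4}
$$

The left integral converges absolutely by Lemma 1 and (3). By convexity of $H$,

$$
H\big((1-t)u+tv\big)\ge H(u)+t\,(u-v)\,h(u).
$$

Integrating this and using (4) proves the inequality.

Equality forces equality in (4), and so $\nabla u=\nabla v$. Then $u-v$ is constant, and the constant is zero because $\int_Au^*=\int_Av^*$. ∎

## 3. Proof of the theorem

For $i\ge1$, translate two consecutive iterates by the same vector:

$$
u_i=\varphi_i(\cdot+a_i),\qquad v_i=\varphi_{i+1}(\cdot+a_i),\qquad b_i=a_{i+1}-a_i .
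$$

Then $u_i,v_i\in\mathcal K$. With $c_i=|A|/\int h(u_i)$, equation (1) and Lemma 1 give

$$
\det D^2v_i=c_i\,h(u_i),\qquad u_{i+1}=v_i(\cdot+b_i),\qquad u_i\ge r|x|,\qquad v_i\ge r|x-b_i|. \tag{5}
$$

By Lemma 2, $J(u_{i+1})=J(v_i)\ge J(u_i)$.

**Step 1: height and drift.** The midpoint $w_i=(u_i+v_i)/2$ is $R$-Lipschitz and satisfies $w_i\ge r|x|/2$. By Lemma 2,

$$
J(w_i)\ge J(u_i)\ge J(u_1)>0 .
$$

If $w_i(0)\to\infty$ along a subsequence, then $H(w_i)\to0$ pointwise along it. Dominated convergence and (3) would give $J(w_i)\to0$, a contradiction. Hence $u_i(0)+v_i(0)\le C$ for some $C$ independent of $i$. With (5), this yields

$$
r|b_i|\le C,\qquad r|x|\le u_i\le C+R|x|,\qquad r|x|-C\le v_i\le C+R|x|. \tag{6}
$$

In particular, $\int h(C+R|x|)\le\int h(u_i)\le\int h(r|x|)$, so the $c_i$ lie between two positive constants.

**Step 2: compactness.** Fix $\alpha\in(0,1)$. On each ball, the functions $c_ih(u_i)$ are uniformly Lipschitz and lie between two positive constants. Given $\rho>0$, put $T=C+R(\rho+1)$. By (6), the convex set $\{v_i<T\}$ contains $B_{\rho+1}$ and lies in a ball independent of $i$. Caffarelli's estimate, applied to $v_i-T$ on this set, shows that $(v_i)$ is bounded in $C^{2,\alpha}_{\rm loc}$. So is $(u_{i+1})$, because the $b_i$ are bounded.

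The matrices $D^2v_i$ are now locally uniformly bounded and positive definite. Differentiating (5) in the coordinate $x_j$, which is justified by difference quotients [9, Lemma 17.16], gives

$$
\operatorname{tr}\big[(D^2v_i)^{-1}D^2(\partial_jv_i)\big]=\partial_j\log h(u_i).
$$

If $k\ge2$ and $(u_i,v_i)_{i\ge k}$ is bounded in $C^{k,\alpha}_{\rm loc}$, the Schauder estimates bound $(v_i)_{i\ge k}$, and hence $(u_i)_{i\ge k+1}$, in $C^{k+1,\alpha}_{\rm loc}$. By induction and the Arzelà–Ascoli theorem, every subsequence of $(u_i,v_i)$ has a further subsequence that converges smoothly to a pair of smooth convex functions.

**Step 3: limits belong to $\mathcal K$.** Let $v$ be a subsequential limit of $(v_i)$. The substitution $y=\nabla v_i(x)$ gives

$$
\int\det D^2v_i=|A|,\qquad \int(x\cdot\nabla v_i-v_i)\det D^2v_i=\int_Av_i^*=0 .
$$

By (5) and (6), both integrands on $\mathbb R^n$ are dominated by a fixed multiple of $(1+|x|)h(r|x|)$. By (3), we may pass to the limit:

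$$
\int\det D^2v=|A|,\qquad \int(x\cdot\nabla v-v)\det D^2v=0 .
$$

By Step 2, $D^2v>0$. So $\nabla v$ is a diffeomorphism onto an open subset $U$ of $\overline A$, and $U\subset A$ because $A$ is open and convex. The last two identities say that $|U|=|A|$ and $\int_Uv^*=0$.

Thus the convex function $v^*$ is finite on the dense subset $U$ of $A$, and therefore on all of $A$. At each $y\in A$ it has a subgradient $x$, and then $y=\nabla v(x)$. Hence $U=A$ and $v\in\mathcal K$.

Since $u_i=v_{i-1}(\cdot+b_{i-1})$ and the $b_i$ are bounded, every subsequential limit of $(u_i)$ is a translate of a subsequential limit of $(v_i)$. It therefore belongs to $\mathcal K$ as well.

**Step 4: limits are fixed points.** Given any subsequence, pass to a further one along which $u_i\to u$ and $v_i\to v$ smoothly and $c_i\to c>0$. Then $u,v\in\mathcal K$ and $\det D^2v=c\,h(u)$. The full sequence $J(u_i)$ is monotone, so

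$$
J(v)\le\liminf J(v_i)=\lim J(u_{i+1})=\lim J(u_i)=J(u).
$$

The inequality is Fatou's lemma. The last equality is dominated convergence, using $H(u_i)\le H(r|x|)$.

Lemma 2 with $t=1$ now gives $v=u$. Thus $\det D^2u=c\,h(u)$, and integrating shows that $c=|A|/\int h(u)$. So $u$ is a smooth convex solution of (2). This proves (a).

Each subsequential limit of $(u_i)$ has its unique minimum at $0$. Under the hypothesis of (b), any two of these limits are translates of each other, so they coincide. Hence the whole sequence converges smoothly. ∎

## 4. The two model cases

Hunter's two concrete convergence theorems [10, Theorems 2.1 and 2.3] now follow from the same uniqueness results that he quotes. His entropy and reverse Hölder computations are not needed.

**Corollary.** *The sequence $\varphi_i(\cdot+a_i)$ converges smoothly to a solution of (2) in each of these cases:*

1. *$h(t)=e^{-t}$ and $\tau\in\mathbb R$;*
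2. *$h(t)=t^{-(n+p+1)}$, with $p>0$ and $\tau>0$.*

*Proof.* In case 1, smooth convex solutions of the first two conditions in (2) are unique up to translations and additive constants, by Berman and Berndtsson [2, Theorem 1.1]. The third condition fixes the constant.

In case 2, positive smooth convex solutions of the first two conditions are unique up to translations and the dilations $\varphi\mapsto s\,\varphi(\cdot/s)$, by Klartag [13, Theorem 3.10]. A dilation multiplies $\int_A\varphi^*=-\tau\ne0$ by $s$, so the third condition forces $s=1$.

Part (b) of the theorem applies in both cases. ∎

## References

1. F. Abedin and J. Kitagawa, *Inverse iteration for the Monge–Ampère eigenvalue problem*, Proc. Amer. Math. Soc. 148 (2020), 4875–4886.
2. R. J. Berman and B. Berndtsson, *Real Monge–Ampère equations and Kähler–Ricci solitons on toric log Fano varieties*, Ann. Fac. Sci. Toulouse Math. 22 (2013), 649–711.
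3. L. A. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.
4. L. A. Caffarelli, *Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation*, Ann. of Math. 131 (1990), 135–150.
5. D. Cordero-Erausquin and B. Klartag, *Moment measures*, J. Funct. Anal. 268 (2015), 3834–3866.
6. T. Darvas and Y. A. Rubinstein, *Convergence of the Kähler–Ricci iteration*, Anal. PDE 12 (2019), 721–735.
7. G. De Philippis and A. Figalli, *The Monge–Ampère equation and its link to optimal transportation*, Bull. Amer. Math. Soc. 51 (2014), 527–580.
8. A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017, Chapter 4.
9. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
10. R. Hunter, *Monge–Ampère iteration*, arXiv:1712.02759 (2017). See also his Ph.D. thesis of the same title, University of Maryland, 2017. Numbering follows the arXiv paper.
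11. M. N. Ivaki, *Iterations of curvature images*, arXiv:1911.04534 (2019).
12. H.-Y. Jian and X.-J. Wang, *Continuity estimates for the Monge–Ampère equation*, SIAM J. Math. Anal. 39 (2007), 608–626.
13. B. Klartag, *Affine hemispheres of elliptic type*, St. Petersburg Math. J. 29 (2018), 107–138; arXiv:1508.00474.
14. Y. A. Rubinstein, *Some discretizations of geometric evolution equations and the Ricci iteration on the space of Kähler metrics*, Adv. Math. 218 (2008), 1526–1565.
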